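\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\bB{\mathbf{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\fW{\mathfrak{W}}
\newcommand\rW{\mathrm{W}}
\newcommand\rS{\mathrm{S}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\op{\mathrm{op}}
\newcommand\ccw{{\circlearrowleft}}
\newcommand\cw{{\circlearrowright}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
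\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Hochschild homology of Frobenius Heisenberg categories]{Differential graded W-algebras and Hochschild homology of Frobenius Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hochschild homology, in all degrees, of the Frobenius Heisenberg category of any symmetric graded Frobenius superalgebra at any central charge. With its product and Connes' differential, it is a central reduction of the enveloping algebra of an explicit differential graded Lie superalgebra. In degree zero, this shows that the linear isomorphism of Reeks and Savage is multiplicative, as they conjectured.
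\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov's Heisenberg category \cite{Kho14} is a graphical calculus for induction and restriction between symmetric groups. It belongs to a family of monoidal supercategories $\Heis_k(A)$, indexed by a graded Frobenius superalgebra $A$ and a central charge $k \in \Z$ \cite{CL12,RoS17,Sav19}. For symmetric $A$, bases for their morphism spaces were found by Brundan, Savage, and Webster \cite{BSW21}.

The Hochschild homology of a linear monoidal category is a differential graded algebra, whose degree zero part is the \emph{trace}. Cautis, Lauda, Licata, and Sussan \cite{CLLS18} identified the trace of Khovanov's category with a quotient of the enveloping algebra of $\fW_{1+\infty}$. For symmetric $A$, Reeks and Savage \cite{RS20} introduced a Lie superalgebra $\fW(A)$, with enveloping algebra $\rW(A)$, and constructed a linear isomorphism
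\begin{equation} \label{old}
  \rW(A)/(C-k) \xrightarrow{\cong} \Tr(\Heis_k(A)) = \HH_0(\Heis_k(A));
\end{equation}
see \cite[Th.~6.1]{RS20}. They conjectured that it is an isomorphism of algebras \cite[Conj.~6.9]{RS20}, and noted that the method of \cite{CLLS18} proves this for $k=\pm1$ and certain $A$, such as group algebras.

In this paper we determine the whole differential graded algebra. We define a differential graded Lie superalgebra $\fW_\bullet(A)$, built from the Hochschild homology of $A$, whose degree zero part is $\fW(A)$. Let $\rW_\bullet(A)$ be its enveloping algebra. Our main result (Theorem~\ref{main}) is that, for every symmetric graded Frobenius superalgebra $A$ and every $k \in \Z$, the map \eqref{old} extends to an isomorphism of differential graded superalgebras
\begin{equation} \label{new}
  \rW_\bullet(A)/(C-k) \xrightarrow{\cong} \bigoplus_{q \ge 0} \HH_q(\Heis_k(A)),
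\end{equation}
where the differential on the right is Connes' operator $B$. Thus $\fW_\bullet(A)$ acts on the Hochschild homology of any module category over $\Heis_k(A)$. We also obtain a description of the cyclic homology of $\Heis_k(A)$ (Corollary~\ref{cyclic}).

The Lie superalgebra $\fW_\bullet(\kk)$ is the current algebra $\kk[\epsilon] \otimes \fW_{1+\infty}$ in one odd variable. For general $A$, the bracket has extra terms, which involve the classes $B(a \diamond b) \in \HH_1(A)$, where $\diamond$ is the product on the cocenter of $A$ used in \cite{RS20}. These terms are invisible in the trace, and they vanish when $A$ is semisimple. They are nonzero for the zigzag algebras that arise from Hilbert schemes in \cite{CL12}; see Example~\ref{zigzag}.

The proof has three parts. First, we find a basis of the Hochschild homology, using the triangular structure of $\Heis_k(A)$ from \cite{RS20} and the known Hochschild homology of wreath products \cite{ABL25,Nor25}. This step computes the Hochschild homology of affine wreath product algebras, which for $A=\kk$ is due to Solleveld \cite{Sol10}. Second, we read the correction terms in the relations of $\Heis_k(A)$ as saddle cobordisms. Commutators in degree zero are then given by universal formulas, which can be read off from the case $A=\kk$. The same description shows that commutators involving $\HH_{>0}(A)$ vanish. Our bookkeeping, which separates saddles that merge curves from saddles that split them, follows an idea of Turaev \cite{Tur91}. Third, we recover all remaining commutators by applying two odd derivations. For a different Heisenberg category, attached to a smooth proper differential graded category, Gyenge and Logvinenko \cite{GL25} have constructed a Heisenberg subalgebra of the Hochschild homology.

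Like \cite{RS20}, our main theorem assumes that $A$ is symmetric and that the ground field has characteristic zero. We discuss both hypotheses in Section~\ref{sec:hyp}, where we remove the first one from the additive computation for affine wreath product algebras.

\subsection*{Conventions}

We work over a field $\kk$ of characteristic zero, and $\N = \{0,1,2,\dotsc\}$. Except in Section~\ref{sec:hyp}, $A$ is a symmetric graded Frobenius superalgebra, with even trace map $\tr$ of degree $-2d$. We call the grading that comes from $A$ the \emph{internal} grading; the word \emph{degree} on its own refers to homological degree. The parity $\bar a$ of a homology class $a$ is the sum of its degree and its internal parity. Commutators, derivations, and symmetric algebras $\rS(V)$ are taken in the super sense for this parity. As in \cite{RS20}, diagrams are composed from bottom to top and strands are numbered from right to left.

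\section{Hochschild homology}

This section collects the general facts about Hochschild homology that we need, along with some identities in the cocenter of $A$.

\subsection{Basic properties}

For a superalgebra $R$ and a bimodule $N$, we write $\CH_\bullet(R,N)$ for the Hochschild complex and $\HH(R,N)$ for its total homology. We put $\HH(R) = \HH(R,R)$, and we use the same notation for supercategories, which we also view as locally unital superalgebras. The following facts are standard; see \cite[Ch.~1--5]{Lod98}.
\begin{itemize}
  \item (Morita invariance.) If every identity morphism of $\cC$ is a sum of morphisms that factor through objects of a full subcategory $\cC'$, then $\HH(\cC') \cong \HH(\cC)$.
  \item (K\"unneth formula.) The shuffle product $\times \colon \HH(R,N) \otimes \HH(R',N') \to \HH(R \otimes R', N \otimes N')$ is an isomorphism. It is natural, associative, and symmetric. When $N=R$ and $N'=R'$, Connes' operator $B$ is a derivation for it.
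  \item For a superspace $V$, we have $\HH(\rS(V)) = \rS(V \oplus BV)$, and $B$ is injective on $V$.
\end{itemize}
In particular, if $\cC$ is a monoidal supercategory, then its tensor product makes $(\HH(\cC),B)$ a differential graded superalgebra.

If $R$ acts on an object $P$ of $\cC$, then a bimodule map $\varphi \colon N \to \End(P)$ induces a map $\varphi_* \colon \HH(R,N) \to \HH(\cC)$.

\begin{lem} \label{rotate}
Suppose that $R$ acts on $P$ and $P'$, that $\pi \colon P \to P'$ is an even morphism commuting with $R$, and that $\varphi \colon N \to \Hom(P',P)$ is an even bimodule map. Then $(\varphi \pi)_* = (\pi \varphi)_*$.
\end{lem}

\begin{proof}
A homotopy is given by
\[
  n \otimes r_1 \otimes \dotsb \otimes r_q \mapsto \sum_{i=0}^q (-1)^i \varphi(n) \otimes r_1 \otimes \dotsb \otimes r_i \otimes \pi \otimes r_{i+1} \otimes \dotsb \otimes r_q. \qedhere
\]
\end{proof}

\subsection{Locally unital algebras}

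The next result extends \cite[Prop.~2.11]{RS20} to all degrees. The proof is the usual argument with stratifying ideals; compare \cite{KN09}.

\begin{prop} \label{triangular}
Let $R = \bigoplus_{m,n \in \N} 1_m R 1_n$ be a locally unital superalgebra. Suppose that there are unital subalgebras $R_n \subseteq 1_n R 1_n$ and subspaces $U_{m,n} \subseteq 1_m R 1_n$, with $U_{n,n} = \kk 1_n$, such that multiplication gives isomorphisms
\[
  \bigoplus_{l \le \min(m,n)} U_{m,l} \otimes R_l \otimes U_{l,n} \xrightarrow{\cong} 1_m R 1_n.
\]
Then the inclusions induce an isomorphism $\bigoplus_n \HH(R_n) \cong \HH(R)$.
\end{prop}

\begin{proof}
Homology commutes with direct limits, so we may assume that there are finitely many idempotents and induct on their number. Let $e = 1_0$, $I = ReR$, and $\bar R = R/I$. By hypothesis, $eRe = R_0$, the modules $Re$ and $eR$ are free over $R_0$, and $I \cong Re \otimes_{R_0} eR$. Moreover, $\bar R$ satisfies the hypothesis with one idempotent fewer.

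Applying $Re \otimes_{R_0} - \otimes_{R_0} eR$ to the bar resolution of $R_0$ gives a projective bimodule resolution of $I$. Hence $\HH(R_0) \to \HH(R,I)$ is an isomorphism. Next, $I$ is a projective left module and $\bar R \otimes_R I = 0$, so that $\operatorname{Tor}^R_{>0}(\bar R,\bar R) = 0$. Therefore $\bar R \otimes_R - \otimes_R \bar R$ takes the bar resolution of $R$ to a projective bimodule resolution of $\bar R$, and $\HH(R,\bar R) \to \HH(\bar R)$ is an isomorphism. We obtain a long exact sequence with terms $\HH(R_0) \to \HH(R) \to \HH(\bar R)$. Compare it with the same sequence for $\prod_n R_n$, and use the five lemma.
\end{proof}

\subsection{Wreath products}

For a superalgebra $\Lambda$, let $\Wr_n(\Lambda) = \Lambda^{\otimes n} \rtimes S_n$. Let $\rho_n$ be the cycle $(1\,2\,\cdots\,n)$, write $a^{(1)}$ for the element $a$ placed on the first strand, and put
\[
  V_n(\Lambda) := \HH(\Lambda^{\otimes n}, \Lambda^{\otimes n} \rho_n).
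\]
Part (a) of the following proposition is known; see \cite{ABL25,Nor25}. We give the argument because we also need to keep track of $B$.

\begin{prop} \label{wreath}
\begin{enumerate}[label=(\alph*)]
  \item The natural maps $V_n(\Lambda) \to \HH(\Wr_n(\Lambda))$ induce an isomorphism of superalgebras $\rS \big( \bigoplus_{n \ge 1} V_n(\Lambda) \big) \cong \bigoplus_{n \ge 0} \HH(\Wr_n(\Lambda))$.
  \item The subspace $V_n(\Lambda)$ is stable under $B$. There is an isomorphism $p_n \colon \HH(\Lambda) \to V_n(\Lambda)$ that commutes with $B$ and sends the class of $a \in \Lambda$ to the class of $a^{(1)} \rho_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\kk S_n$ is separable, we may replace the cyclic module of $\Wr_n(\Lambda)$ by its quotient
\[
  \Big( \bigoplus_{\omega \in S_n} \CH_\bullet(\Lambda^{\otimes n}, \Lambda^{\otimes n} \omega) \Big)_{S_n};
\]
see \cite[Th.~1.2.13]{Lod98} and \cite[\S4]{GJ93}. The term for $\omega = \rho_n$ is the $n$-fold edgewise subdivision $\sd_n \Lambda^\natural$ of the cyclic module $\Lambda^\natural = \CH_\bullet(\Lambda,\Lambda)$. So the $n$-cycles contribute the cyclic module $(\sd_n \Lambda^\natural)_{\langle \rho_n \rangle}$.

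By \cite[Lem.~1.1, 1.11]{BHM93}, there is a homeomorphism $|\sd_n \Lambda^\natural| \cong |\Lambda^\natural|$, natural for simplicial maps, that matches the action of the circle $\R/n\Z$ on the left with that of $\R/\Z$ on the right. The subgroup $\Z/n\Z$ acts as $\langle \rho_n \rangle$. Hence $\rho_n$ acts trivially on $V_n(\Lambda)$, this space is the summand of $\HH(\Wr_n(\Lambda))$ belonging to the $n$-cycles, and we have an isomorphism $\theta \colon \HH(\Lambda) \to V_n(\Lambda)$. In degree zero, $\theta^{-1}$ multiplies the tensor factors around the cycle. The operator $B$ is the action of the fundamental class of the circle \cite{Hoy15}, and $\R/n\Z$ is an $n$-fold cover of the circle that acts on the quotient by $\langle \rho_n \rangle$. Thus $\theta B = n B \theta$. We obtain (b) by putting $p_n = n^{-q} \theta$ in degree $q$.

The centralizer of a permutation $\omega$ is generated by the cycles of $\omega$, which act trivially on homology by the above, and by the permutations of cycles of equal length. So (a) follows from the K\"unneth formula.
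\end{proof}

\subsection{Frobenius algebras}

Let $C(A) = \HH_0(A)$ be the cocenter of $A$, and let $Z(A)$ be its center. Fix a homogeneous basis $\bB_A$ of $A$, with dual basis defined by $\tr(b^\vee c) = \delta_{b,c}$. The element $\tau = \sum_{b \in \bB_A} b \otimes b^\vee$ is supersymmetric and independent of the basis, and it satisfies
\begin{equation} \label{teleport}
  \sum_b ab \otimes b^\vee = \sum_b b \otimes b^\vee a, \qquad a \in A.
\end{equation}
Following \cite[\S2.2]{RS20}, define
\[
  h(a) = \sum_b (-1)^{\bar a \bar b} b a b^\vee \in Z(A), \qquad
  a \diamond a' = a\, h(a'), \qquad
  \kappa = \sum_b b \diamond b^\vee \in Z(A).
\]
By \cite[Prop.~2.1]{RS20}, $\diamond$ is an associative and supercommutative product on $C(A)$. We also define
\[
  \Delta \colon C(A) \to C(A) \otimes C(A), \qquad \Delta(a) = \sum_b ab \otimes b^\vee.
\]
The pairing $(z,a) \mapsto \tr(za)$ identifies $C(A)$ with the dual of $Z(A)$, and it identifies $\Delta$ with the transpose of multiplication. So $\Delta$ is coassociative and supercocommutative, it has counit $\tr$, and it is $Z(A)$-linear in each output. Let $\Delta^{(t)} \colon C(A) \to C(A)^{\otimes t}$ be the iterated coproduct, with $\Delta^{(0)} = \tr$.

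\begin{lem} \label{frob}
Let $a,a' \in C(A)$.
\begin{enumerate}[label=(\alph*)]
  \item Applying $\diamond$ to one factor of $\Delta^{(t)}(a)$ and one factor of $\Delta^{(t')}(a')$ gives $\Delta^{(t+t'-1)}(a \diamond a')$.
  \item Applying $\diamond$ to two factors of $\Delta^{(t)}(a)$ gives $\Delta^{(t-1)}(\kappa a)$.
  \item We have $B(\kappa a) = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $h(a')$ is central, $\Delta(a \diamond a') = (\id \otimes \diamond)(\Delta(a) \otimes a')$. This and commutativity give (a). The definition of $\kappa$ says that $\diamond \circ \Delta = \kappa$, which gives (b).

For (c), let $J$ be the radical of $A$ and let $I = J^\perp$. Then $I$ is an ideal and $IJ = JI = 0$. For $a,a' \in A$, the scalar $\tr(a\,h(a'))$ is the supertrace of the operator $b \mapsto (-1)^{\bar a' \bar b} aba'$, which is nilpotent if $a$ or $a'$ lies in $J$. Hence $h(A) \subseteq I$ and $h(J) = 0$. Choose $\bB_A$ so that its dual basis contains a basis of $J$. Then each $b \in \bB_A$ satisfies $b^\vee \in J$ or $b \in I$, and so $\kappa = \sum_b b\,h(b^\vee) \in I^2$. The left module $I$ is semisimple, say $I = (I \cap J) \oplus I'$, and $I^2 \subseteq I'$. Thus $I^2$ maps isomorphically onto an ideal of $A/J$, so it is a semisimple direct factor of $A$. The class $B(\kappa a)$ lies in $\HH_1(I^2) = 0$.
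\end{proof}

\section{Differential graded Frobenius W-algebras}

We now define the left-hand side of \eqref{new} and look at some examples.

\subsection{Definition}

Let $\fW_\bullet(A)$ be the superspace spanned by an even element $C$ and by symbols
\[
  L_{n,r}(a), \quad M_{n,r}(a), \quad K(a), \qquad n \in \Z,\ r \in \N,\ a \in \HH(A),
\]
that are linear in $a$, subject only to
\begin{equation} \label{rankzero}
  L_{0,r}(a) = M_{0,r}(a) = K(a) = 0 \qquad \text{for } a \in \HH_{>0}(A).
\end{equation}
For $a \in \HH_q(A)$ of internal degree $j$, the gradings are as follows, and $C$ has degree zero in all of them.
\[
  \begin{array}{c|cccc}
    & \text{degree} & \text{parity} & \text{internal degree} & \text{rank} \\ \hline
    L_{n,r}(a) & q & \bar a & j + 2dr & n \\
    M_{n,r}(a) & q+1 & \bar a + 1 & j + 2d(r+1) & n \\
    K(a) & q+1 & \bar a + 1 & j & 0
  \end{array}
\]
Extend $\diamond$ to $\HH(A)$ by setting $a \diamond b = 0$ if $a$ or $b$ has positive degree; compare \cite[\S6]{WW16}. Let $u,v$ be indeterminates, let $w = u+v$, and put
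\[
  L_n(a;u) = \sum_{r \ge 0} L_{n,r}(a) \frac{u^r}{r!}, \qquad
  M_n(a;u) = \sum_{r \ge 0} M_{n,r}(a) \frac{u^r}{r!}.
\]
The power series
\[
  \sigma_{m,n} = \frac{2 \sinh \big( (nu-mv) Y/2 \big)}{Y}, \qquad
  \psi_m = \frac{\sinh(mwY/2)}{\sinh(wY/2)}, \qquad
  \alpha(u) = \frac{uY/2}{\sinh(uY/2)}
\]
have coefficients in $\kk[Y^2]$, and we evaluate them at $Y^2 = \kappa$. Define a super skew-symmetric bracket on $\fW_\bullet(A)$ by declaring $C$ and the $K(a)$ to be central and setting, with $c = a \diamond b$,
\begin{align}
  [L_m(a;u), L_n(b;v)] &= L_{m+n}(\sigma_{m,n} c; w) + \delta_{m,-n} \tr(\psi_m c)\, C, \label{W1} \\
  [M_m(a;u), L_n(b;v)] &= M_{m+n}(\sigma_{m,n} c; w) + \delta_{m,-n} K(\psi_m c) + n L_{m+n}(Bc; w), \label{W2} \\
  [M_m(a;u), M_n(b;v)] &= -(-1)^{\bar a} (m+n) M_{m+n}(Bc; w). \label{W3}
\end{align}
Define an operator $\partial$ of degree one by $\partial C = \partial K(a) = 0$ and
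\begin{equation} \label{W4}
  \begin{aligned}
    \partial L_n(a;u) &= u M_n(a;u) + L_n(Ba;u) - \delta_{n,0} K(\alpha(u) a), \\
    \partial M_n(a;u) &= - M_n(Ba;u).
  \end{aligned}
\end{equation}
It is part of Theorem~\ref{main} that these formulas define a differential graded Lie superalgebra. We write $\rW_\bullet(A)$ for its enveloping algebra. For $a,b \in C(A)$, relation \eqref{W1} is the defining relation of \cite[\S3.1]{RS20}, so the degree zero part of $\fW_\bullet(A)$ is $\fW(A)$.

\subsection{Special cases}

\begin{eg}[Semisimple algebras]
If $A$ is semisimple, then $\HH_{>0}(A) = 0$ and all terms containing $B$ disappear. In particular, $\fW_\bullet(\kk) = \kk[\epsilon] \otimes \fW(\kk)$ for an odd variable $\epsilon$ of square zero, with $M_{n,r}(1) = \epsilon L_{n,r}(1)$ and $K(1) = \epsilon C$. By \cite[Prop.~3.3]{RS20}, $\fW(\kk) \cong \fW_{1+\infty}$. The reduction in \eqref{new} specializes $C$ and leaves $\epsilon C$ free.
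\end{eg}

\begin{eg}[Positively graded algebras] \label{zigzag}
Suppose that $A$ is positively graded and $d > 0$. Then $\kappa = 0$, and \eqref{W2} becomes
\[
  [M_{m,r}(a), L_{n,s}(b)] = (rn-sm) M_{m+n,r+s-1}(c) + m \delta_{m,-n} \delta_{r+s,0} K(c) + n L_{m+n,r+s}(Bc).
\]
Contraction with the Euler derivation shows that $B$ is injective on the part of $C(A)$ of positive internal degree. So $Bc \ne 0$ whenever $c = a \diamond b \ne 0$. This applies to the skew-zigzag algebras of \cite[Ex.~2.7]{RS20}. The smallest is $A = \kk[z]/(z^2)$, with $\tr(1) = 0$ and $\tr(z) = 1$. Here $1 \diamond 1 = 2z$, and \eqref{W3} gives $M_{1,0}(1)^2 = -2 M_{2,0}(Bz) \ne 0$.
\end{eg}

\section{The Frobenius Heisenberg category}

In this section we recall the relations and the basis theorem for $\Heis_k(A)$, in a form that isolates the dependence on $A$. We use the definition in \cite[Def.~5.1]{RS20}.

\subsection{Tokens and saddles}

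The supercategory $\Heis_k(A)$ is strictly pivotal, and its objects are the words in $\uparrow$ and $\downarrow$. Its morphisms are spanned by oriented string diagrams with crossings $s$ and dots $x$, decorated by \emph{tokens} $a \in A$. Adjacent tokens multiply, and tokens slide freely past dots, crossings, cups, and caps. We write $\ccw_r$ and $\cw_r$ for the counterclockwise and clockwise bubbles with $r$ dots. We allow all $r \in \Z$, using the negatively dotted bubbles of \cite[Def.~5.1]{RS20}. A diagram without tokens will be called \emph{bare}.

For a compact oriented $1$-manifold $\Gamma$, let $T(\Gamma)$ be the space of tokens on $\Gamma$. This is the tensor product of a copy of $A$ for each arc and a copy of $C(A)$ for each circle. For a word $P$, let $A_P$ be the tensor product of a copy of $A$ for each $\uparrow$ and a copy of $A^\op$ for each $\downarrow$. If $D \colon P \to P'$ is a bare diagram, then placing tokens on its strings gives a map of $(A_{P'},A_P)$-bimodules
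\[
  \ev_D \colon T(D) \to \Hom(P,P').
\]

Choose two interior points of $\Gamma$. Cut $\Gamma$ at both, and join the incoming end at each point to the outgoing end at the other, to form $\Gamma'$. Inserting the two factors of $\tau$ at the two junctions gives a map $T(\Gamma) \to T(\Gamma')$, which we call a \emph{saddle}. It is well defined by \eqref{teleport}, and it commutes with multiplication by tokens at the endpoints. A saddle that merges two circles is $\diamond$, and a saddle that splits a circle is $\Delta$. A saddle at two nearby points of one string splits off a small circle, and we call it a \emph{pinch}.

\subsection{Relations}

Let $e_{i,j}$ be the endomorphism of $\uparrow\downarrow$ or $\downarrow\uparrow$ given by a cap with $j$ dots followed by a cup with $i$ dots. When $A = \kk$, we have the following relations and their rotations. Unmarked sums are over $i,j,l \ge 0$.
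\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*),itemsep=2pt]
  \item \label{R1} On $\uparrow\uparrow$, we have $x_2 s = s x_1 + 1$ and $s x_2 = x_1 s + 1$.
  \item \label{R2} The double crossing equals $1$ on $\uparrow\uparrow$, equals $1 + \sum e_{i,j} \otimes \cw_{-i-j-2}$ on $\downarrow\uparrow$, and equals $1 + \sum \ccw_{-i-j-2} \otimes e_{i,j}$ on $\uparrow\downarrow$.
  \item \label{R3} We have $s_2 s_1 s_2 = s_1 s_2 s_1$ on $\uparrow\uparrow\uparrow$, while on $\uparrow\downarrow\uparrow$ we have
  \[
    s_2 s_1 s_2 = s_1 s_2 s_1 + \sum \ccw_{-i-j-l-3} \otimes e_{i,j} \otimes x^l + \sum x^l \otimes e_{i,j} \otimes \cw_{-i-j-l-3}.
  \]
  \item \label{R4} On $\uparrow$, the left curl with $r$ dots equals $\sum \ccw_{r-i-1} \otimes x^i$, and the right curl with $r$ dots equals $-\sum x^i \otimes \cw_{r-i-1}$.
  \item \label{R5} We have
  \[
    1_\uparrow \otimes \ccw_r = \ccw_r \otimes 1_\uparrow - \sum \ccw_{r-i-j-2} \otimes x^{i+j}, \qquad
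    \cw_r \otimes 1_\uparrow = 1_\uparrow \otimes \cw_r - \sum x^{i+j} \otimes \cw_{r-i-j-2}.
  \]
  \item \label{R6} We have $\ccw_r = \delta_{r,-k-1}$ for $r < -k$, and $\cw_r = -\delta_{r,k-1}$ for $r < k$. For $r \ge 1$, we have $\cw_{r+k-1} = -\sum_{i=1}^r \ccw_{i-k-1} \otimes \cw_{r-i+k-1}$.
\end{enumerate}
Each relation has the form $D = D^\circ + \sum \pm F$. Here the \emph{leading term} $D^\circ$ is the first term on the right in \ref{R1}, \ref{R2}, \ref{R3}, and \ref{R5}, and it has the same underlying $1$-manifold as $D$. There is no leading term in \ref{R4} and \ref{R6}. We discard terms containing a bubble that is zero by \ref{R6}, so that all sums are finite.

\begin{prop} \label{saddles}
For arbitrary $A$, each of the relations above holds in the form
\begin{equation} \label{move}
  \ev_D = \ev_{D^\circ} + \sum \pm \ev_F \circ \Sigma_F,
\end{equation}
where $\Sigma_F \colon T(D) \to T(F)$ is the following map:
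\begin{itemize}
  \item in \ref{R1}, the saddle between the two strings;
  \item in \ref{R2} and \ref{R5}, the saddle between the two strings, followed by a pinch;
  \item in \ref{R3}, two saddles that reconnect the three strings, followed by a pinch;
  \item in \ref{R4} and the last relation of \ref{R6}, a pinch;
  \item in the first two relations of \ref{R6}, the map $\tr$.
\end{itemize}
In \ref{R3}, the first saddle can be taken between any two of the three strings.
\end{prop}

\begin{proof}
These are the relations of \cite{Sav19,BSW21}, as listed in \cite[\S\S4.2, 5]{RS20}. There the maps $\Sigma_F$ are drawn with teleporters, each of which places the two factors of $\tau$ at its endpoints. Relations \ref{R1}, \ref{R4}, and \ref{R6} need no translation; the last relation of \ref{R6} is the infinite Grassmannian relation, solved for its extreme term.

In \ref{R2} and \ref{R3}, the bubble of $F$ is joined by a teleporter to each other string. In \ref{R5}, it is joined to the strand by two teleporters, with the token $a$ of the original bubble between them. To compare elements of $T(F)$, we may pair the token on the bubble with an arbitrary $z \in Z(A)$, after which a pinch becomes multiplication by $z$. With Koszul signs suppressed, the teleporters in the three cases give
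\begin{gather*}
  \sum_{b,c} \tr(z c^\vee b^\vee)\, b \otimes c = \sum_b b \otimes z b^\vee, \qquad
  \sum_{b,c,e} \tr(z e^\vee c^\vee b^\vee)\, b \otimes c \otimes e = \sum_{b,c} b \otimes c \otimes z c^\vee b^\vee, \\
  \sum_{b,c} \tr(z c^\vee b^\vee)\, bac = z\,h(a).
\end{gather*}
In the second formula, the factors lie on the cap, the vertical strand, and the cup, in this order. The right-hand sides are the stated composites. The last assertion holds because the left-hand side of the second formula is cyclically symmetric.
\end{proof}

\subsection{Basis}

A diagram is \emph{reduced} if it has no closed strings, no string crosses itself, and no two strings cross more than once. Put $\Sym(A) = \End(\one)$.

\begin{theo}[{\cite[Th.~7.2]{BSW21}}] \label{BSW}
The algebra $\Sym(A)$ is free supercommutative on the bubbles $\ccw_{r-k}(a)$, for $r \in \N$ and $a$ in a basis of $C(A)$. Given words $P$ and $P'$, choose one reduced diagram for each oriented matching of their letters, and choose a point on each string. Placing any number of dots and a token from $\bB_A$ at each chosen point gives a basis of $\Hom(P,P')$ as a right $\Sym(A)$-module.
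\end{theo}

In \cite{BSW21}, the points are near the ends of the strings; by \ref{R1}, other choices give a unitriangular change of basis. Spanning is proved by the usual \emph{straightening algorithm}. Modulo diagrams with fewer crossings, \ref{R1}--\ref{R4} allow one to slide dots, make triangle moves, and remove bigons and curls. Then \ref{R5} and \ref{R6} move the bubbles to the right and make them counterclockwise. We will use the fact that every step is an isotopy, or solves one of the relations for $D$ or for $D^\circ$.

For $n \ge 0$, let $H_n \subseteq \End(\uparrow^n)$ and $H_{-n} \subseteq \End(\downarrow^n)$ be the subalgebras generated by dots, tokens, and crossings. They are isomorphic to the affine wreath product algebras of $A$ and $A^\op$; the second isomorphism changes the sign of each crossing. Their dotless subalgebras are $G_n = \Wr_n(A)$ and $G_{-n} = \Wr_n(A^\op)$, where we identify a permutation with its diagram, with no sign. For the filtration by the number of dots, we have $\gr H_n = \Wr_n(A[x])$ and $\gr H_{-n} = \Wr_n(A^\op[x])$.

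\section{Hochschild homology of the Frobenius Heisenberg category}

This section contains the statement and the proof of the main theorem. Put $\cH = \HH(\Heis_k(A))$. We begin by defining the generators.

Let $n \ne 0$. By \ref{R1}, the element $X = (x_1 + \dotsb + x_{|n|})/|n|$ is central in $H_n$, so we have a homomorphism $\kk[X] \otimes G_n \to H_n$. Proposition~\ref{wreath} gives a map $p_n \colon \HH(A) \to \HH(G_n)$ that commutes with $B$. For $n < 0$, we first identify $\HH(A)$ with $\HH(A^\op)$ by reversing tensors, with the sign in each positive degree chosen so that this commutes with $B$; see \cite[\S5.2]{Lod98}. For $r \in \N$ and $a \in \HH(A)$, define
\begin{equation} \label{generators}
  \cL_{n,r}(a) = X^r \times p_n(a), \qquad \cM_{n,r}(a) = X^r dX \times p_n(a),
\end{equation}
where $dX = BX$. We view these as classes in $\HH(H_n)$ or in $\cH$.

In rank zero, for $a \in C(A)$, define $\cL_{0,r}(a) \in \Sym(A)$ recursively by
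\begin{equation} \label{Lzero}
  \sum_{0 \le i \le r/2} \binom{r+1}{2i+1} \cL_{0,r-2i} \big( (\kappa/4)^i a \big) = - \sum_{i=1}^{r+1} i\, \ev_{\cw_{r-i+k} \otimes \ccw_{i-k-1}}(\Delta a).
\end{equation}
In particular, $\cL_{0,0}(a) = \ccw_{-k}(a)$. Form generating series as before, and define $\cK(a)$ and $\cM_{0,r}(a)$ by
\begin{equation} \label{Mzero}
  \cK(a) = -B \cL_{0,0}(a), \qquad u \cM_0(a;u) = B \cL_0(a;u) + \cK(\alpha(u) a).
\end{equation}
For $a \in \HH_{>0}(A)$, we adopt the convention \eqref{rankzero}. The classes $\cL_{n,r}(a)$ with $a \in C(A)$ are those of \cite[\S6]{RS20}.

\begin{theo} \label{main}
Formulas \eqref{W1}--\eqref{W4} make $\fW_\bullet(A)$ a differential graded Lie superalgebra. For every $k \in \Z$, there is an isomorphism of differential graded superalgebras
\begin{gather*}
  \zeta_k \colon \big( \rW_\bullet(A)/(C-k),\, \partial \big) \xrightarrow{\cong} \big( \HH(\Heis_k(A)),\, B \big), \\
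  L_{n,r}(a) \mapsto \cL_{n,r}(a), \qquad M_{n,r}(a) \mapsto \cM_{n,r}(a), \qquad K(a) \mapsto \cK(a).
\end{gather*}
It preserves the degree, the internal degree, and the rank. In degree zero it is the map \eqref{old}, which is therefore an isomorphism of superalgebras.
\end{theo}

We will say that one of \eqref{W1}--\eqref{W4} \emph{holds in $\cH$} if it holds after replacing $L$, $M$, $K$, $C$, $\partial$ by $\cL$, $\cM$, $\cK$, $k$, $B$. The definitions \eqref{generators} and \eqref{Mzero} show that \eqref{W4} holds in $\cH$. We first find a basis of $\cH$, and then prove the other three relations.

\subsection{A basis}

Let $a$ run over a homogeneous basis of $\HH(A)$, and consider the classes $\cL_{n,r}(a)$, $\cM_{n,r}(a)$, and $\cK(a)$, omitting those in \eqref{rankzero}. Fix a total order on these generators in which negative ranks come first, then positive ranks, and then rank zero. An \emph{ordered monomial} is a product of generators in this order, with no odd generator repeated.

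\begin{prop} \label{PBW}
The ordered monomials form a basis of $\cH$. Those in the generators of positive rank form a basis of $\bigoplus_{n \ge 0} \HH(H_n)$.
\end{prop}

\begin{proof}
By \ref{R2}, the identity of $\uparrow\downarrow$ is a sum of morphisms that factor through $\downarrow\uparrow$ or $\one$. So, by Morita invariance, we may restrict to the words $\downarrow^m \uparrow^n$. There are no morphisms between such words with different values of $n-m$. Fix this value, and index the words by $\min(m,n)$.

Let $R_l \cong H_{-m} \otimes H_n \otimes \Sym(A)$ be the evident subalgebra of the endomorphism algebra of the word with index $l$. For $l < l'$, consider the matchings from word $l'$ to word $l$ that have no cups and whose through strings do not cross one another. Choose a reduced diagram for each, and let $U_{l,l'}$ be the span of these diagrams with dots and a token at a chosen point of each cap. Define $U_{l',l}$ in the same way, with cups in place of caps. Every matching factors uniquely into caps, a pair of permutations, and cups, and the corresponding composite of reduced diagrams is reduced. Hence Theorem~\ref{BSW} gives the hypothesis of Proposition~\ref{triangular}. By the K\"unneth formula, multiplication is therefore an isomorphism
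\begin{equation} \label{tri}
  \Big( \bigoplus_{m \ge 0} \HH(H_{-m}) \Big) \otimes \Big( \bigoplus_{n \ge 0} \HH(H_n) \Big) \otimes \HH(\Sym(A)) \xrightarrow{\cong} \cH.
\end{equation}

By \eqref{Lzero} and \ref{R6}, the difference $\cL_{0,r}(a) - \ccw_{r-k}(a)$ is a polynomial in the bubbles $\ccw_{i-k}(b)$ with $i<r$. So the $\cL_{0,r}(a)$ freely generate $\Sym(A)$. By \eqref{Mzero}, the $\cK(a)$ and $\cM_{0,r}(a)$ are obtained from the $B\cL_{0,r}(a)$ by an invertible linear substitution. Thus the generators of rank zero freely generate the supercommutative algebra $\HH(\Sym(A))$.

Now consider the second factor of \eqref{tri}; the first is treated in the same way. Write $\kk[x_1,\dotsc,x_n] = \kk[X] \otimes \rS(U)$, where $U$ is spanned by the differences $x_i - x_j$. Since $1 - \rho_n$ is invertible on $U$, the Koszul resolution gives $\HH(\rS(U), \rS(U) \rho_n) = \kk$. Hence
\[
  V_n(A[x]) = \HH(\kk[X]) \otimes V_n(A).
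\]
So the expressions \eqref{generators}, interpreted in $\gr H_n$, form a basis of $V_n(A[x])$. By Proposition~\ref{wreath}, the ordered monomials in them form a basis of $\bigoplus_n \HH(\gr H_n)$. The maps $\kk[X] \otimes G_n \to H_n$ and $H_m \otimes H_n \to H_{m+n}$ are filtered, so these monomials are represented by the leading terms of cycles that represent the same monomials in $\bigoplus_n \HH(H_n)$. In a complex with an exhaustive filtration indexed by $\N$, cycles whose leading terms give a basis of the homology of the associated graded complex give a basis of the homology. This completes the proof.
\end{proof}

\subsection{The trace for the ground field}

In this subsection $A = \kk$. For $f = \sum_r f_r X^r$, write $\cL_n(f) = \sum_r f_r \cL_{n,r}(1)$. Relation \eqref{W1} says that
\begin{equation} \label{Wk}
  [\cL_m(f), \cL_n(g)] = \cL_{m+n} \Big( f(X + \tfrac n2) g(X - \tfrac m2) - f(X - \tfrac n2) g(X + \tfrac m2) \Big),
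\end{equation}
plus a scalar when $m+n=0$. For $(m,n) = (1,-1)$, the scalar is $k f(0) g(0)$. The positive half of the trace was identified in \cite{CLLS18}, but we need the relations for these particular generators, so we give a proof. The reduction of mixed commutators to ranks $\pm1$ is similar to the approach of \cite{MS22} in the quantum case.

\begin{prop} \label{field}
If $A = \kk$, then \eqref{W1} holds in $\cH$.
\end{prop}

\begin{proof}
\emph{Ranks of the same sign.} Here $H_N$ is the degenerate affine Hecke algebra. Let $E = E_1 \circ \dotsb \circ E_l$ be induced from finite-dimensional modules $E_j$ over $H_{\mu_j}$, where $\mu_j \ge 1$. Let $n_1,\dotsc,n_t \ge 1$, with $t \le l$ and $\sum n_i = \sum \mu_j$. We claim that
\begin{equation} \label{mackey}
  \operatorname{trace} \big( \cL_{n_1}(f_1) \dotsm \cL_{n_t}(f_t), E \big) = \delta_{t,l} \sum_{\omega} \prod_{i=1}^t \operatorname{trace} \big( \cL_{n_i}(f_i), E_{\omega(i)} \big),
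\end{equation}
where the sum is over the $\omega \in S_l$ with $\mu_{\omega(i)} = n_i$ for all $i$. By the Mackey theorem \cite[Th.~3.5.2]{Kle05}, the restriction of $E$ to $H_{n_1} \otimes \dotsb \otimes H_{n_t}$ has a filtration indexed by the matrices over $\N$ with row sums $n_i$ and column sums $\mu_j$. Each subquotient is induced from the parabolic subalgebra given by the entries of the matrix, so it is a direct sum indexed by cosets of a Young subgroup. The central elements $f_i(X)$ preserve each summand. If some row has two nonzero entries, then $\rho_{n_1} \otimes \dotsb \otimes \rho_{n_t}$ fixes no coset, and the trace is zero. Since $t \le l$, the only other possibility is that $t=l$ and the matrix is monomial. The subquotient is then $E_{\omega(1)} \boxtimes \dotsb \boxtimes E_{\omega(l)}$, and \eqref{mackey} follows.

For $\lambda \in \kk$, let $\chi_{N,\lambda}$ be the one-dimensional $H_N$-module on which $s_i = 1$ and $x_i = \lambda + i - \frac{N+1}{2}$. On it, $\cL_N(f)$ has trace $f(\lambda)$. Let $m,n > 0$, and expand $\xi = [\cL_m(f), \cL_n(g)] \in \HH_0(H_{m+n})$ in ordered monomials. By \eqref{mackey}, $\xi$ has trace zero on $E$ whenever $l \ge 2$. Suppose that a longest monomial in $\xi$ has $l \ge 2$ factors, of ranks $\mu_1,\dotsc,\mu_l$. By \eqref{mackey} again, the trace of $\xi$ on $\chi_{\mu_1,\lambda_1} \circ \dotsb \circ \chi_{\mu_l,\lambda_l}$ is a nontrivial linear combination of distinct orbit sums of monomials in $\lambda_1,\dotsc,\lambda_l$. It is therefore nonzero for some choice of the $\lambda_j$, a contradiction. Hence $\xi = \cL_{m+n}(\phi)$ for some polynomial $\phi$. On $\chi_{m+n,\lambda}$, the average of the $m$ leftmost dots is $\lambda + \frac n2$, and the average of the others is $\lambda - \frac m2$. Taking traces on this module determines $\phi$ and gives \eqref{Wk}.

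The isomorphisms $H_n \cong H_{-n}$ are compatible with tensor products and send $\cL_n(f)$ to $(-1)^{n-1} \cL_{-n}(f)$. This gives \eqref{Wk} for $m,n < 0$.

\emph{Ranks $0$ and $\pm1$.} Let $O(u) = \sum_{i \ge 0} \ccw_{i-k-1} u^{-i}$. By \ref{R6}, $O(u)^{-1} = -\sum_{i \ge 0} \cw_{i+k-1} u^{-i}$. The right-hand side of \eqref{Lzero} is thus the coefficient of $u^{-r-1}$ in $-u \frac{d}{du} \log O(u)$, while the left-hand side is $\cL_0 \big( (X+\frac12)^{r+1} - (X-\frac12)^{r+1} \big)$. Hence
\[
  \log O(u) = \cL_0 \left( \log \frac{u - X + 1/2}{u - X - 1/2} \right).
\]
Relation \ref{R5} says that $1_\uparrow \otimes O(u) = O(u) \otimes \big( 1 - (u-x)^{-2} \big)$. Taking logarithms gives
\[
  \cL_0(f) \otimes 1_\uparrow - 1_\uparrow \otimes \cL_0(f) = f(x + \tfrac12) - f(x - \tfrac12).
\]
This and its rotation prove \eqref{Wk} for $(m,n) = (0,\pm1)$. The case $(0,0)$ is trivial. Next, \cite[Prop.~7.2]{RS20} states that
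\[
  [\cL_1(X^r), \cL_{-1}(X^s)] = \delta_{r+s,0}\, k + \sum_{i=1}^{r+s} i\, \cw_{r+s-i+k-1} \otimes \ccw_{i-k-1}.
\]
By \eqref{Lzero}, the last sum is $\cL_0 \big( (X-\frac12)^{r+s} - (X+\frac12)^{r+s} \big)$. This proves the case $(1,-1)$.

\emph{The remaining cases.} Up to symmetry, these are the pairs of ranks $(m, n+\varepsilon)$ with $\varepsilon = \pm1$, $\varepsilon n > 0$, and $\varepsilon m \le 0$. We induct on the sum of the absolute values of the two ranks. The map $f \mapsto f(X + \frac n2) - f(X - \frac n2)$ is surjective, so the rank $n+\varepsilon$ part of $\fW(\kk)$ is spanned by brackets of elements of ranks $\varepsilon$ and $n$. The Jacobi identity holds both in $\fW(\kk) \cong \fW_{1+\infty}$ and in $\cH$. So it suffices to know \eqref{W1} for the pairs
\[
  (\varepsilon,n), \quad (m,\varepsilon), \quad (m,n), \quad (m+\varepsilon,n), \quad (\varepsilon,m+n).
\]
Each of these either has two ranks of the same sign or is covered by the induction hypothesis.
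\end{proof}

\subsection{Passing from $\kk$ to $A$}

Let $D$ be a bare endomorphism diagram of a word $P$. Let $t(D)$ be the number of components of the \emph{closure} of $D$, obtained by gluing its top to its bottom. Then $\HH_0(A_P,T(D)) = C(A)^{\otimes t(D)}$. Let $\cF$ be the free $\kk[y]$-module on all bare endomorphism diagrams; it does not depend on $A$. Define
\[
  \Phi_A \colon \cF \to \Hom_\kk \big( C(A), \Tr(\Heis_k(A)) \big), \qquad
  \Phi_A(y^g D)(a) = (\ev_D)_* \Delta^{(t(D))}(\kappa^g a).
\]
We grade $\cF$ by \emph{weight}, where $\wt(y) = 2$ and
\[
  \wt(D) = \operatorname{dots}(D) + k \operatorname{rot}(D) + t(D).
\]
Here $\operatorname{dots}(D)$ is the number of dots, with negative labels counted negatively, and $\operatorname{rot}(D)$ is the total counterclockwise rotation number of the strings.

For $n \ne 0$, let $D_{n,r} \in \cF$ be $X^r \rho_{|n|}$, expanded as a combination of dotted cycles and oriented according to the sign of $n$. Define $D_{0,r}$ by the recursion \eqref{Lzero}, with $y$ in place of $\kappa$ and with bare bubbles on the right. Then, for all $n \in \Z$,
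\begin{equation} \label{universal}
  \wt(D_{n,r}) = r+1, \qquad \Phi_A(D_{n,r})(a) = \cL_{n,r}(a).
\end{equation}

\begin{prop} \label{transfer}
If $\xi \in \cF$ is homogeneous and $\Phi_\kk(\xi) = 0$, then $\Phi_A(\xi) = 0$ for every $A$.
\end{prop}

\begin{proof}
Let $\cN \subseteq \cF$ be the submodule spanned by the homogeneous elements that are killed by every $\Phi_A$. It contains the differences of isotopic diagrams and the differences $D \circ D' - D' \circ D$.

Suppose that we apply one of \ref{R1}--\ref{R6} inside a bare endomorphism diagram $D$, obtaining \eqref{move}. Let $g(F)$ be the number of saddles in $\Sigma_F$ that merge two components of the closure. By Lemma~\ref{frob}(b), $\Sigma_F$ takes $\Delta^{(t(D))}(a)$ to $\Delta^{(t(F))}(\kappa^{g(F)} a)$. Inspection of the relations shows that $\operatorname{dots} + k \operatorname{rot}$ drops by one for each saddle in $\Sigma_F$, including pinches, and rises by one for each use of $\tr$. On the other hand, $t$ rises by one at a splitting saddle, and drops by one at a merging saddle or a use of $\tr$. Therefore
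\begin{equation} \label{lift}
  \wt(y^{g(F)} F) = \wt(D) \qquad \text{and} \qquad D - D^\circ - \sum \pm y^{g(F)} F \in \cN.
\end{equation}
Since $D$ and $D^\circ$ have coefficient $\pm1$, the straightening algorithm can be run in $\cF/\cN$.

Call an element of $\cF$ \emph{standard} if it is an ordered tensor product of elements $D_{n,r}$ with $n \ne 0$, followed by a monomial in the bubbles $\ccw_{i-k}$, $i \in \N$. We claim that the standard elements span $\cF/\cN$ over $\kk[y]$. Let $D$ be a bare endomorphism of $P$, and induct on the length of $P$. We may ignore any diagram that factors through a shorter word, since it is congruent to an endomorphism of that word. If $P$ contains $\uparrow\downarrow$, then \ref{R2} allows us to replace $D$ by $s \circ D \circ s$, an endomorphism of the word with these two letters exchanged. So we may assume that $P = {\downarrow^m} {\uparrow^n}$. Straighten $D$, using the reduced diagrams from the proof of Proposition~\ref{PBW}. The diagrams that remain are dotted permutations in $S_m \times S_n$, with counterclockwise bubbles on the right. Modulo permutations with fewer dots, we can conjugate such a permutation to a product of cycles in any order, and we can move the dots freely around each cycle. So it is congruent to a standard element plus terms with fewer dots. The claim follows.

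Thus $\xi \equiv \sum_D \lambda_D y^{g_D} D$ modulo $\cN$, where $D$ runs over distinct standard elements and $\lambda_D \in \kk$. Only one power of $y$ accompanies each $D$, by homogeneity. For $A = \kk$ we have $\kappa = 1$, and the classes $\Phi_\kk(D)(1)$ are linearly independent by \eqref{tri} and Proposition~\ref{PBW}. So all $\lambda_D$ vanish, and $\xi \in \cN$.
\end{proof}

\subsection{Commutation relations}

\begin{lem} \label{exchange}
Let $D$ and $D'$ be bare endomorphisms of $P$ and $P'$, each of which is a dotted cycle or a product of bubbles. Then, for $\gamma \in \HH(A_P,T(D))$ and $\gamma' \in \HH(A_{P'},T(D'))$, we have
\begin{equation} \label{commutator}
  [(\ev_D)_* \gamma, (\ev_{D'})_* \gamma'] = \sum \pm (\ev_F \circ \Sigma_F)_* (\gamma \times \gamma').
\end{equation}
The sum is over a finite list of correction terms from \eqref{move} that does not depend on $A$, and each $\Sigma_F$ begins with a saddle between a string of $D$ and a string of $D'$.
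\end{lem}

\begin{proof}
Let $\pi \colon P \otimes P' \to P' \otimes P$ and $\pi' \colon P' \otimes P \to P \otimes P'$ be the diagrams that cross one word over the other. They commute with $A_P \otimes A_{P'}$. By Lemma~\ref{rotate}, the diagrams
\[
  \pi' \circ (D' \otimes D) \circ \pi \qquad \text{and} \qquad \pi \circ \pi' \circ (D' \otimes D)
\]
induce the same map on $\HH(A_P \otimes A_{P'}, T(D) \otimes T(D'))$. We transform the second into $D' \otimes D$ using \ref{R2}. We transform the first into $D \otimes D'$ by pushing the dots and crossings of $D$ and $D'$ through $\pi$, using \ref{R1} and \ref{R3}, and then cancelling $\pi' \circ \pi$ using \ref{R2}. If one of the diagrams consists of bubbles, we instead move these past the other diagram, using \ref{R5} or an isotopy. Every relation used involves a string of $D$ and a string of $D'$. The lemma now follows from Proposition~\ref{saddles}.
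\end{proof}

\begin{prop} \label{LL}
Relation \eqref{W1} holds in $\cH$ for all $a,b \in \HH(A)$.
\end{prop}

\begin{proof}
\emph{Degree zero.} Let $a,b \in C(A)$, and take $\gamma = \Delta^{(t(D))}(a)$ and $\gamma' = \Delta^{(t(D'))}(b)$ in \eqref{commutator}. The first saddle of $\Sigma_F$ merges a component of the closure of $D$ with a component of the closure of $D'$. By Lemma~\ref{frob}(a) and (b), $\Sigma_F$ takes $\gamma \times \gamma'$ to $\Delta^{(t(F))}(\kappa^{g(F)-1} a \diamond b)$. Put $\{D,D'\} = \sum \pm y^{g(F)-1} F$, and extend this $\kk[y]$-bilinearly. By \eqref{lift} and \eqref{universal}, the element $\{D_{m,r}, D_{n,s}\}$ has weight $r+s$, and for every $A$ we have
\[
  [\cL_{m,r}(a), \cL_{n,s}(b)] = \Phi_A \big( \{D_{m,r}, D_{n,s}\} \big)(a \diamond b).
\]
The value that \eqref{W1} predicts for this commutator is $\Phi_A(\xi)(a \diamond b)$, where $\xi$ is the coefficient of $u^r v^s / r!\,s!$ in
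\[
  \Big( \sigma_{m,n} \sum_{i \ge 0} D_{m+n,i} \frac{w^i}{i!} + \delta_{m,-n}\, k\, \psi_m\, \varnothing \Big) \Big|_{Y^2 = y}
\]
and $\varnothing$ is the empty diagram. The coefficients of $y^j$ in $\sigma_{m,n}$ and $\psi_m$ are homogeneous in $u,v$, of degrees $2j+1$ and $2j$. So $\xi$ also has weight $r+s$. By Proposition~\ref{field}, $\Phi_\kk$ kills $\{D_{m,r}, D_{n,s}\} - \xi$. By Proposition~\ref{transfer}, so does $\Phi_A$.

\emph{Positive degree.} Suppose that $a$ has degree $q > 0$. We must show that $\cL_{m,r}(a)$ commutes with $\cL_{n,s}(b)$, and we may assume that $m \ne 0$. By \eqref{generators}, $\cL_{m,r}(a)$ is a combination of classes $(\ev_D)_* \gamma$, where $D$ is a dotted cycle and $\gamma$ has degree $q$. So it suffices to show that the first saddle of each $\Sigma_F$ in \eqref{commutator} kills $\gamma \times \gamma'$.

Suppose first that $D'$ is a dotted cycle, and let $\Gamma$ be the $1$-manifold obtained after the saddle. Gluing only those endpoints that belong to $P$ turns $D$ into a single circle, and the saddle merges this circle into an arc of $D'$. So the same gluing turns $\Gamma$ into a union of arcs. The complex $\CH_\bullet(A_P,T(\Gamma))$ therefore computes a tensor product of derived tensor products $A \otimes^{\mathbf L}_A \dotsb \otimes^{\mathbf L}_A A$, one for each arc. Hence
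\begin{equation} \label{arcs}
  \HH_{>0}(A_P,T(\Gamma)) = 0.
\end{equation}
By the Eilenberg--Zilber theorem, $\HH(A_P \otimes A_{P'}, T(\Gamma))$ is computed by the double complex $\CH_\bullet(A_{P'}, \CH_\bullet(A_P,T(\Gamma)))$. By \eqref{arcs}, its projection to $\CH_\bullet(A_{P'}, \HH_0(A_P,T(\Gamma)))$ is a quasi-isomorphism. The image of $\gamma \times \gamma'$ is represented by a cycle of degree $q > 0$ in the $A_P$ direction, and this cycle projects to zero.

Now suppose that $D'$ consists of bubbles. We may assume that $\gamma'$ is a pure tensor. The saddle multiplies a token of $D$ by $h(b')$, where $b' \in A$ represents the token on the bubble involved. Multiplication by $h(b')$ factors through the bimodule map $A \to A \otimes A$, $1 \mapsto \tau$. So the saddle factors through $T(\Gamma)$, where $\Gamma$ is $D$ with one string cut in two. Again the gluing produces only arcs, so \eqref{arcs} holds and $\gamma$ is sent to zero.
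\end{proof}

It remains to compute the commutators involving $\cM$ and $\cK$.

\begin{lem} \label{eta}
The classes $\cK(a)$ are central in $\cH$. There is an odd derivation $\eta$ of $\cH$ with
\[
  \eta\, \cL_{n,r}(a) = n\, \cM_{n,r}(a), \qquad \eta\, \cM_{n,r}(a) = \eta\, \cK(a) = 0.
\]
\end{lem}

\begin{proof}
Let $Z_0 \subseteq \Sym(A)$ be the subalgebra generated by the bubbles $\ccw_{-k}(a)$. By \ref{R5} and \ref{R6}, these pass through all strands. So the two functors $Z_0 \otimes \Heis_k(A) \to \Heis_k(A)$, given by tensoring on the left and on the right, are equal. Since the shuffle product is symmetric, the image of $\HH(Z_0)$ is central, and this image contains $\cK(a)$.

For a word $P$, let $E_P \in \End(P)$ be the sum of the dots on the upward strands minus the sum of the dots on the downward strands. These endomorphisms commute with dots, tokens, cups, and caps, and they commute with upward crossings by \ref{R1}. So they form a natural endomorphism of the identity functor. We obtain a functor $\kk[E] \otimes \Heis_k(A) \to \Heis_k(A)$, and hence an action of $\HH(\kk[E])$ on $\cH$. Let $\eta$ be the action of $dE$. Since $E_{P \otimes P'} = E_P \otimes 1 + 1 \otimes E_{P'}$, the action on a product is given by the coproduct of $\kk[E]$ for which $E$ is primitive. Then $dE$ is primitive too, so $\eta$ is a derivation. The formulas hold because $E$ acts as $nX$ on $H_n$ and as zero on $\one$.
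\end{proof}

\begin{prop} \label{MM}
Relations \eqref{W2} and \eqref{W3} hold in $\cH$.
\end{prop}

\begin{proof}
If $m=n=0$, then both sides of both relations vanish, since $\HH(\Sym(A))$ is supercommutative. Assume that $(m,n) \ne (0,0)$. With $c = a \diamond b$, put
\begin{align*}
  \mathsf P &= [\cM_m(a;u), \cL_n(b;v)], &
  \mathsf N &= \cM_{m+n}(\sigma_{m,n} c; w) + \delta_{m,-n} \cK(\psi_m c), \\
  \mathsf Q &= (-1)^{\bar a} [\cL_m(a;u), \cM_n(b;v)], &
  \mathsf N' &= \cL_{m+n}(Bc; w).
\end{align*}
We apply the derivations $B$ and $\eta$ to \eqref{W1}. When we apply $B$ to the left-hand side, the terms containing $Ba$, $Bb$, or $\cK$ vanish, by Proposition~\ref{LL} and Lemma~\ref{eta}. On the right-hand side, we have $-\alpha(w) \sigma_{m,-m} = w \psi_m$, and Lemma~\ref{frob}(c) gives $B(\sigma_{m,n} c) = (nu - mv) Bc$. We obtain
\[
  u \mathsf P + v \mathsf Q = w \mathsf N + (nu - mv) \mathsf N', \qquad
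  m \mathsf P + n \mathsf Q = (m+n) \mathsf N.
\]
Eliminating $\mathsf Q$ gives $(nu - mv)(\mathsf P - \mathsf N - n \mathsf N') = 0$. Multiplication by $nu - mv$ is injective on $\cH[[u,v]]$, so $\mathsf P = \mathsf N + n \mathsf N'$. This is \eqref{W2}.

Applying $\eta$ to \eqref{W2} gives
\[
  -(-1)^{\bar a}\, n\, [\cM_m(a;u), \cM_n(b;v)] = n (m+n) \cM_{m+n}(Bc; w).
\]
This proves \eqref{W3} when $n \ne 0$. The case $m \ne 0$ follows by exchanging the two arguments, since $\diamond$ is supercommutative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the linear map $\fW_\bullet(A) \to \cH$ that sends $L$, $M$, $K$, $C$ to $\cL$, $\cM$, $\cK$, $k$. It preserves the three gradings and takes $\partial$ to $B$. By Propositions~\ref{LL} and~\ref{MM} and Lemma~\ref{eta}, it takes the bracket to the commutator. For $k=1$, it is injective by Proposition~\ref{PBW}. Since $\cH$ is a differential graded superalgebra, it follows that $\fW_\bullet(A)$ is a differential graded Lie superalgebra. For arbitrary $k$, the map therefore induces a homomorphism $\zeta_k$ as in the statement. The ordered monomials span its domain, and Proposition~\ref{PBW} shows that their images form a basis of $\cH$. So $\zeta_k$ is an isomorphism. Finally, the map \eqref{old} is defined by sending ordered products of the $L_{n,r}(a)$ to the same products of the $\cL_{n,r}(a)$, so it agrees with $\zeta_k$ in degree zero.
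\end{proof}

\section{Comments on the theorem}

We finish by applying Theorem~\ref{main} to cyclic homology and by examining its hypotheses.

\subsection{Cyclic homology}

Let $\cG$ be the locally unital superalgebra $\bigoplus_{m,n \ge 0} G_{-m} \otimes G_n$, which maps to $\Heis_k(A)$. By Propositions~\ref{wreath} and~\ref{PBW}, $\HH(\cG)$ embeds in $\cH$ as the span of the ordered monomials in the $\cL_{n,0}(a)$ with $n \ne 0$. Let $Q = \cH/\HH(\cG)$.

\begin{cor} \label{cyclic}
For every $q \ge 0$, there is an exact sequence
\[
  0 \to \HC_q(\cG) \to \HC_q(\Heis_k(A)) \to Q_q / B Q_{q-1} \to 0.
\]
The map $\cG \to \Heis_k(A)$ induces an isomorphism on periodic cyclic homology.
\end{cor}

\begin{proof}
As a complex, $\fW_\bullet(A) = \kk C \oplus V \oplus V'$, where $V$ is spanned by the $L_{n,0}(a)$ with $n \ne 0$, and $V'$ is spanned by the remaining symbols. By \eqref{W4}, $V'$ is the cone of an isomorphism from the span of its symbols $L$ to the span of the symbols $M$ and $K$. So it is acyclic. By Theorem~\ref{main}, symmetrization is an isomorphism of complexes $\rS(V) \otimes \rS(V') \to \cH$. It takes $\rS(V)$ onto $\HH(\cG)$, since $\kk C \oplus V$ is a subalgebra. Hence $(Q,B)$ is acyclic.

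Now $Q$ is the relative Hochschild homology of $\cG \to \Heis_k(A)$. Connes' spectral sequence therefore collapses, and the relative cyclic homology is $Q/BQ$. The map to it from $Q$ is surjective, so the periodicity operator is zero and the relative periodic homology vanishes. Since $\cH \to Q$ is surjective, so is $\HC(\Heis_k(A)) \to Q/BQ$, and the long exact sequence breaks up as stated.
\end{proof}

\subsection{The hypotheses} \label{sec:hyp}

\begin{rem}
Characteristic zero is needed even for the additive statement. Suppose that $\kk$ has characteristic $p$ and $A = \kk$. Evaluation of the dots at the Jucys--Murphy elements makes $\kk S_p$ a retract of the degenerate affine Hecke algebra $H_p$. So $\HH_q(H_p) \ne 0$ for infinitely many $q$. The description in Proposition~\ref{PBW} would force $q \le p$.
\end{rem}

The basis theorem of \cite{BSW21} and the endomorphism $E$ both use the symmetry of $A$, and we do not determine $\HH(\Heis_k(A))$ for nonsymmetric $A$. The additive computation for affine wreath product algebras does extend. Let $A$ be a Frobenius superalgebra as in \cite{Sav20}, with Nakayama automorphism $\nu$, and let $H_n$ be its affine wreath product algebra. In $H_n$, a token is twisted by $\nu$ when it passes a dot on the same strand. By the basis theorem \cite[Th.~4.6]{Sav20}, we have $\gr H_n = \Wr_n(\Lambda)$, where $\Lambda = \bigoplus_{r \ge 0} A x^r$ is the corresponding skew polynomial algebra.

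\begin{prop}
In this setting, there is an isomorphism of graded superspaces
\[
  \bigoplus_{n \ge 0} \HH(H_n) \cong \rS \Big( \bigoplus_{n \ge 1} \HH(\Lambda) \Big),
\]
where the $n$-th copy of $\HH(\Lambda)$ has rank $n$.
\end{prop}

\begin{proof}
Call a class in $\HH(\gr H_n)$ with a fixed number of dots \emph{liftable} if it is represented by the leading term of a cycle for $H_n$. By Proposition~\ref{wreath}, it suffices to show that all such classes are liftable. The liftable classes are closed under products and under $B$, so we need only consider $V_n(\Lambda)$.

Let $I_r$ be the image of $\HH(A,Ax^r)$ in $\HH(\Lambda)$. By the naturality of edgewise subdivision, $p_n(I_r)$ is the image of $\HH(A^{\otimes n}, A^{\otimes n} x_1^r \rho_n)$. Its elements are liftable, because $A^{\otimes n} x_1^r \rho_n$ is an $A^{\otimes n}$-subbimodule of $H_n$. It remains to show that the part of $\HH(\Lambda)$ with $r$ dots equals $I_r + B I_r$. This is clear for $r=0$.

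Let $\iota$ be contraction with the derivation of $\Lambda$ that counts dots. By the Cartan homotopy formula \cite[\S4.1]{Lod98}, we have $B\iota + \iota B = \pm r$ on classes with $r$ dots. So it is enough to show that $\iota$ takes values in $\bigoplus_r I_r$. The class of our derivation is the pushout of the extension of bimodules
\[
  0 \to \Lambda x \otimes_A \Lambda \to \Lambda \otimes_A \Lambda \to \Lambda \to 0, \qquad fx \otimes g \mapsto fx \otimes g - f \otimes xg,
\]
along the multiplication map $\Lambda x \otimes_A \Lambda \to \Lambda$. This multiplication map factors through $\Lambda \otimes_A \Lambda$, via the inclusion $\Lambda x \subseteq \Lambda$. Hence $\iota$ factors through $\HH(\Lambda, \Lambda \otimes_A \Lambda) = \HH(A,\Lambda)$, whose image in $\HH(\Lambda)$ is $\bigoplus_r I_r$.
\end{proof}

\end{document}
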